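# Shuffled linear regression across noise scales: the exact minimax risk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $n$ standard Gaussian covariates in $\mathbb R^d$ and the unordered set of their responses, generated by a unit regression vector and Gaussian noise of known level $\sigma$. We determine the minimax squared error for the regression vector. When $n$ exceeds a constant multiple of $d$, it is of order $d\sigma^2/N$, where $N=\min\{n,\sigma^{-1}\sqrt{\log(e+n\sigma)},\sigma^{-2}\}$. This holds under a signal condition that is necessary up to a constant factor. When moreover $N/d\to\infty$, we find the exact asymptotic constant. As the noise grows, the risk per degree of freedom passes from $\sigma^2/n$ to $\sqrt{2\pi}\,\sigma^3/(\zeta(3/2)\sqrt{\log(n\sigma)})$ and then to $6\sigma^4/\pi^2$. In the last two regimes the matching cannot be recovered, and efficiency is reached by a statistic summed over all covariate–response pairs.

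## 1. Introduction

### 1.1 Regression without correspondence

A regression sample consists of covariates, responses, and a record of which response belongs to which covariate. We ask how accurately the regression vector can be estimated once this record is lost. The answer depends on the noise level. For very small noise the record can be reconstructed. For larger noise it cannot, and for Gaussian covariates the marginal laws of the two samples say nothing about the direction of the vector.

There are two tasks:

- find the minimax rate as a function of sample size, dimension and noise level;
- find the exact number of labelled pairs that would give the same accuracy.

Our starting point is an idea that Hoffmann and Trabs (2023), building on Goldenshluger (2018), use to estimate a dispersal density from unmatched parents and offspring. They sum a kernel at the scale of the displacement over *all* pairs, and separate the contribution of the true pairs from that of the false ones. We apply this with projected covariates as parents and responses as offspring. We also prove that, when the points are dense, such sums asymptotically contain all the Fisher information.

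### 1.2 The shuffled linear model

#### Informal description

Project the covariates on a trial direction. If the direction is correct, the responses are a blurred copy of the projected cloud, and the random fluctuations of the two clouds agree at scales above $\sigma$. An error in the direction adds blur, and this is what an estimator must detect.

#### Formal construction

Let $d\ge2$, $D=d-1$, and let $\mathbb S$ be the unit sphere of $\mathbb R^d$, with uniform probability $\nu$. For $\beta\in\mathbb S$ and a known $\sigma>0$, set
$$U_i=\langle X_i,\beta\rangle,\qquad Y_i=U_i+\sigma\xi_i,\qquad i=1,\dots,n,$$
where $X_i\sim\mathcal N(0,I_d)$ and $\xi_i\sim\mathcal N(0,1)$ are all independent. We observe the matrix $X$ with rows $X_i$ and the unordered set $\mathcal Y=\{Y_1,\dots,Y_n\}$. The minimax risk is
$$R=\inf_{\hat\beta}\sup_{\beta\in\mathbb S}\mathbb E_\beta|\hat\beta(X,\mathcal Y)-\beta|^2 .$$

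We write $\varphi$ for the standard normal density and $[y]_T$ for $y$ clipped to $[-T,T]$. Constants $c,C>0$ are absolute unless stated otherwise, and may change from line to line. Limits are taken along sequences of $(n,d,\sigma)$.

### 1.3 Shuffled data in applications and earlier work

#### Example 1: Broken samples

Two files may describe the same individuals without a common identifier. DeGroot and Goel (1980) studied inference on a correlation from such data. Bai and Hsing (2005) and Jiao, Wu and Xu (2025) determined when dependence can be detected if the joint law is known.

#### Example 2: Unlabelled sensing

Linear measurements may arrive in an unknown order (Unnikrishnan, Haghighatshoar and Vetterli, 2018). Pananjady, Wainwright and Courtade (2018) studied recovery of the permutation. Lufkin, Wu and Xu (2024) located the threshold for almost exact recovery at $\sigma=n^{-1+o(1)}$ when $d=o(n)$.

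For the regression vector, Hsu, Shi and Sun (2017) proved a lower bound on the required signal-to-noise ratio, and left a gap between $d/\log\log n$ and a power of $n$. The closest work to ours is Gong, Wu and Xu (2026), in exactly the model above. For $d=o(\log n/\log\log n)$, they show that consistent estimation becomes possible at $\sigma^2\asymp1/(d\log d)$. In higher dimensions they give a test of dependence that works when $\sigma d\log d\to0$. To our knowledge, the minimax rate for $\beta$ was unknown when the matching cannot be recovered, even for $d=2$.

#### Example 3: Unlinked regression

When covariates and responses come from independent samples, one can estimate $\beta$ by deconvolution (Azadkia and Balabdaoui, 2024). For a standard Gaussian design this identifies only $|\beta|$.

### 1.4 Results and organisation of the paper

Define
$$N=\min\Big\{n,\ \frac{\sqrt{\log(e+n\sigma)}}{\sigma},\ \frac1{\sigma^2}\Big\},\qquad H=N\log\Big(e+\frac1{n\sigma}\Big).$$
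Theorems 5 and 6 show that, for an absolute constant $C_0$,
$$R\asymp\frac{d\sigma^2}{N}\qquad\text{if }n\ge C_0d\text{ and }H\ge C_0\,d\log d. \tag{1}$$
They also show that $R\to1$, the risk of the zero estimator, if $d\to\infty$ and $H=o(d\log d)$.

The exact risk is governed by
$$N_*=\sum_{i=1}^n\mathbb E\,m_i^2,\qquad m_i=\mathbb E[\xi_i\mid U,\mathcal Y].$$
If $N/d\to\infty$ in (1), Theorem 10 gives $R\sim(d-1)\sigma^2/N_*$. A shuffled sample is thus worth $N_*$ labelled pairs. Evaluating $N_*$ in Theorem 7 yields
$$\frac{R}{d-1}\sim\begin{cases}\dfrac{\sigma^2}{n},& n\sigma\to0,\\[2mm] \dfrac{\sqrt{2\pi}}{\zeta(3/2)}\,\dfrac{\sigma^3}{\sqrt{\log(n\sigma)}},& n\sigma\to\infty,\ \sigma^2\log n\to0,\\[3mm] \dfrac{6}{\pi^2}\,\sigma^4,&\sigma^2\log n\to\infty,\end{cases} \tag{2}$$
where $\zeta$ is the Riemann zeta function. For fixed $d$, the hypotheses of Theorem 10 reduce to $n\to\infty$ and $\sigma\to0$.

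Section 2 gives the rates and Section 3 the exact constant. Section 4 discusses the scope of the results. The proofs are in Section 5 and the Appendix.

## 2. Main results

### 2.1 Construction of estimators

#### The correlation between the two clouds

For a trial direction $b\in\mathbb S$, put $X_i^\perp=X_i-\langle X_i,b\rangle b$.

**Proposition 1.** *If $\phi(u,y)$ and $\partial_y\phi(u,y)$ are bounded, then*
$$\mathbb E_\beta\sum_{i,j}\phi(\langle X_i,b\rangle,Y_j)\,X_i^\perp=n\,\mathbb E_\beta\big[\partial_y\phi(\langle X_1,b\rangle,Y_1)\big]\,\big(\beta-\langle\beta,b\rangle b\big).$$

Indeed, the terms with $i\ne j$ are centred, and Gaussian integration by parts handles $i=j$. In the language of Hoffmann and Trabs, the deconvolution term vanishes and the interaction term points from $b$ towards $\beta$. We will therefore correct a pilot $b$ by a sum $\sum_ig_iX_i^\perp$, where $g_i$ is computed from the points near $\langle X_i,b\rangle$.

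#### The score

Given $U=u$, the responses listed in random order have density
$$p(y\mid u)=\frac1{n!}\sum_\pi\prod_i\frac1\sigma\varphi\Big(\frac{y_{\pi(i)}-u_i}\sigma\Big).$$
The spherical gradient of $b\mapsto\log p(Y\mid Xb)$ at $\beta$ is $\sigma^{-1}\sum_im_i(X_i-U_i\beta)$. The vectors $X_i-U_i\beta$ are independent of $(U,\xi)$, so the total Fisher information is
$$\mathbb E_\beta|\nabla\log p(Y\mid X\beta)|^2=DN_*/\sigma^2. \tag{3}$$
The next result says where this information is located.

**Proposition 2.** *For $\sigma\le1$ and every Borel set $B\subseteq\mathbb R$,*
$$\mathbb E\sum_im_i^2\,\mathbf 1\{U_i\in B\}\le C\int_B\min\{n\varphi(u),\ \sigma^{-1}e^{-\sigma|u|}\}\,du.$$
*In particular $N_*\le CN$.*

A window of width $\sigma$ is thus worth at most a bounded number of labelled pairs, however many points it contains. The first two terms of $N$ count the occupied windows. The third appears because windows beyond $|u|\approx1/\sigma$ are swamped by responses from their more populated neighbours.

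#### The pilot

Let $f(b)\propto p(Y\mid Xb)$ be the posterior density with respect to the prior $\nu$. Let $\bar\beta$ be the posterior mean and $\hat b$ a draw from the posterior. By rotation invariance, the laws of $|\bar\beta-\beta|$ and $|\hat b-\beta|$ do not depend on $\beta$. In particular $\bar\beta$ is minimax and $R$ is the Bayes risk.

### 2.2 Rates of convergence

The Hellinger affinity between two directions depends only on $\theta=|b-b'|$. We denote it by
$$\mathsf A(\theta)=\mathbb E\int\sqrt{p(y\mid Xb)\,p(y\mid Xb')}\,dy .$$

**Proposition 3.** *If $N\ge C$, then for all $\theta\in[0,2]$,*
$$\mathsf A(\theta)\le(1+\theta^2/\sigma^2)^{-cN}+e^{-cH}.$$

**Assumption 4.** We have $n\ge C_0d$ and $H\ge C_0d\log d$, where $C_0$ is a sufficiently large absolute constant.

**Theorem 5.** *Let $\delta^2=D\sigma^2/N$. Under Assumption 4, for all $\beta\in\mathbb S$ and $x>0$,*
$$\mathbb P_\beta(|\hat b-\beta|>x\delta)\le Cx^{-4}.$$
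*Consequently $R\le C\delta^2$.*

When $d\log d=o(n)$, Assumption 4 amounts, up to constants, to
$$\sigma^2\lesssim\min\Big\{\frac1{d\log d},\ \frac{\log(n/(d\log d))}{(d\log d)^2}\Big\}.$$
The first term is the threshold of Gong, Wu and Xu, and it is the smaller one in their range of dimensions.

### 2.3 Minimax optimality

**Theorem 6.**

*(i) For all $n,d,\sigma$, we have $R\ge D\sigma^2/(N_*+2D\sigma^2)$.*

*(ii) If $d\to\infty$, then $\liminf R\ge1-C\limsup H/(d\log d)$.*

Assumption 4 gives $N\ge\min\{n,H/2\}\ge C_0d/3$, and always $\sigma^2\le1/N$. So part (i), Proposition 2 and Theorem 5 prove (1). They also show that
$$cN\le N_*\le CN\qquad\text{under Assumption 4.} \tag{4}$$

## 3. The exact constant

### 3.1 The effective sample size

For $a\in\mathbb R$, define
$$j(a)=\frac1{2\pi}\int_{\mathbb R}\frac{t}{e^t-1}\,d\omega,\qquad t=\omega^2+\frac{a^2}4 .$$

**Theorem 7.** *Let $n\to\infty$ and $\sigma\to0$.*

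*(i) If $n\sigma\to0$, then $N_*\sim n$.*

*(ii) If $n\sigma\to\infty$, then, with $\ell_n=\sqrt{2\log(n\sigma)}$,*
$$N_*\sim N_\circ:=\frac1{\sigma^2}\int_{-\sigma\ell_n}^{\sigma\ell_n}j(a)\,da .$$

Expanding $1/(e^t-1)$ in a geometric series gives $j(0)=\zeta(3/2)/(4\sqrt\pi)$. The ellipse $\{\omega^2+a^2/4\le t\}$ has area $2\pi t$, so $\int_{\mathbb R}j=\int_0^\infty t(e^t-1)^{-1}dt=\pi^2/6$. These two values give the constants in (2). Part (ii) also covers the transition $\sigma^2\log n\asymp1$.

### 3.2 An efficient estimator

Seen from a fixed direction $b$ with $\langle b,\beta\rangle=q$, the projected covariates and the responses follow the model
$$\mathbb P^q:\qquad Y_i=qU_i+\sigma_q\xi_i,\qquad\sigma_q^2=\sigma^2+1-q^2,$$
with independent standard normal $U_i,\xi_i$. We need weights that behave like the $m_i$ in this model.

**Proposition 8.** *Suppose that $N\to\infty$, and that $n\sigma$ either tends to infinity or is bounded. For each $\varepsilon>0$ there are functions $g=g(U,\mathcal Y)\in\mathbb R^n$, not depending on $q$, and a constant $c_\varepsilon>0$ with the following property. Whenever $0\le1-q=o(\sigma^2)$, we eventually have*
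$$\mathbb P^q\Big(\big|\langle\xi,g\rangle-N_*\big|+\big||g|^2-N_*\big|>\varepsilon N\Big)\le e^{-c_\varepsilon N}.$$

When $n\sigma\to\infty$, the weight $g_i$ is a clipped version of the interaction statistic
$$\frac1{n\sigma\varphi(x)}\sum_{k=1}^n\Big\{\psi_x\Big(\frac{Y_k-x}\sigma\Big)-(\psi_x*\varphi)\Big(\frac{U_k-x}\sigma\Big)\Big\}.$$
Here $x$ is $U_i$ rounded to a fine grid, and $\psi_x$ is a suitable kernel. The second term is a bias correction computed from the parents themselves. It also removes their fluctuations, which is needed for the exact constant.

**Definition 9.** Fix a small $s>0$ and take $g$ from Proposition 8 with $\varepsilon=s^2$. Let $Z\sim\mathcal N(0,I_d)$ be independent of everything else, let $\tau=\sigma/(s\sqrt N)$, and put
$$b=\frac{\hat b+\tau Z}{|\hat b+\tau Z|},\qquad\tilde\beta=b+\frac\sigma{N_*}\sum_ig_i(Xb,\mathcal Y)\,\big(X_i-\langle X_i,b\rangle b\big).$$
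The estimator $\hat\beta_s$ is the projection of $\tilde\beta$ on the ball with centre $\hat b$ and radius $\delta/s$.

**Theorem 10.** *Under Assumption 4, if $N/d\to\infty$, then*
$$\limsup\ \frac{N_*}{D\sigma^2}\sup_\beta\mathbb E_\beta|\hat\beta_s-\beta|^2\le1+Cs$$
*along any sequence as in Proposition 8. Consequently, along every sequence satisfying Assumption 4 and $N/d\to\infty$,*
$$R\sim\frac{(d-1)\sigma^2}{N_*}.$$

This is a one-step estimator in the sense of Le Cam (1986). A shuffled sample cannot be split into independent halves, so we perturb the pilot instead. Its remaining dependence on the data is controlled by relative entropy, as in PAC-Bayesian arguments (Catoni, 2007).

## 4. Discussion

### 4.1 Sample size and noise

Once $n\sigma\to\infty$, further observations help very little. The risk decreases like $1/\sqrt{\log(n\sigma)}$ and levels off when $\log n\gg\sigma^{-2}$. Reducing the noise helps more than in labelled regression. Halving $\sigma$ divides the asymptotic risk by $8$ in the middle regime of (2), and by $16$ in the last.

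### 4.2 What is not covered

We assume a Gaussian design and known values of $\sigma$ and $|\beta|$. The upper bounds need $n\ge C_0d$, and we do not optimise $C_0$. At the scale $n\sigma\asymp1$, Theorem 10 applies but we give no closed form for $N_*$. Finally, the results are statistical: we make no claim that the pilot can be computed efficiently.

## 5. Proofs

We twice use the negative association of multinomial counts $(n_k)$, due to Joag-Dev and Proschan (1983). If the functions $f_k\ge0$ are all increasing or all decreasing, then $\mathbb E\prod_kf_k(n_k)\le\prod_k\mathbb Ef_k(n_k)$.

### 5.1 Exchanging two responses

**Lemma 11.** *Let $i\ne k$ and let $T=T(U,Y_i,Y_k)$ be integrable given $U$. Suppose that*
$$T(U,y,y')\,\varphi\Big(\frac{y-U_i}\sigma\Big)\varphi\Big(\frac{y'-U_k}\sigma\Big)$$
*is antisymmetric in $(y,y')$. Then $\mathbb E[T\mid U,\mathcal Y]=0$.*

*Proof.* Every bounded function of $(U,\mathcal Y)$ is symmetric in $(Y_i,Y_k)$. Its product with $T$ therefore integrates to zero in these two variables. ∎

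The next lemma hides one response among its neighbours, in the spirit of privacy amplification by shuffling (Balle et al., 2019).

**Lemma 12.** *Let $G\ni i$ be a set of indices determined by $U$, with $|U_k-U_i|\le h\sigma$ for all $k\in G$, where $h\le2$. Let $\bar m_G$ be the average of the $m_k$ over $G$. Then*
$$\mathbb E[\bar m_G^2\mid U]\le\frac1{|G|},\qquad\mathbb E[(m_i-\bar m_G)^2\mid U]\le\frac{Ch^2}{|G|}.$$

*Proof.* The first bound is Jensen's inequality. For the second, condition on $U$. For $k\in G\setminus\{i\}$, put $w=(U_i-U_k)/\sigma$ and $L_k=e^{w\xi_k-w^2/2}$. Lemma 11 applies to
$$T_k=\frac{Y_i-Y_k}\sigma L_k=(w+\xi_i-\xi_k)L_k .$$
Hence $m_i-m_k=\mathbb E[\Delta_k\mid U,\mathcal Y]$, where
$$\Delta_k=\xi_i-\xi_k-T_k=\xi_i(1-L_k)+(\xi_k-w)L_k-\xi_k .$$
Given $\xi_i$, the $\Delta_k$ are independent and centred. Also $\mathbb E[\Delta_k^2\mid U]\le Cw^2$, because $\|L_k-1\|_{L^4}\le C|w|$. Average over $k$ and apply Jensen's inequality. ∎

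*Proof of Proposition 2.* Apply Lemma 12 with $G=\{k:|U_k-U_i|\le2\sigma\}$. Given $U_i=u$, the variable $|G|-1$ is binomial with parameters $n-1$ and
$$p(u)=\int_{u-2\sigma}^{u+2\sigma}\varphi\ \ge\ \sigma\varphi(u)e^{\sigma|u|-2}.$$
Thus $\mathbb E[m_i^2\mid U_i=u]\le C\min\{1,1/(np(u))\}$, which proves the first claim.

For $B=\mathbb R$, the integral is at most $n$ and at most $2\sigma^{-2}$. For every $\ell>0$ it is also at most $2\ell/\sigma+ne^{-\ell^2/2}$. Take $\ell^2=2\log(e+n\sigma)$. ∎

### 5.2 The affinity bound

*Proof of Proposition 3.* Let $q=\langle b,b'\rangle=1-\theta^2/2$. For any observable event $\mathcal A$, the Cauchy–Schwarz inequality gives
$$\mathsf A(\theta)\le\mathbb P_b(\mathcal A^c)^{1/2}+\mathbb P_{b'}(\mathcal A)^{1/2}. \tag{5}$$

**Step 1: Small noise.** Put $\eta=\sigma(n+1/\theta)$. We show that, for a small absolute constant $\eta_0$,
$$\mathsf A(\theta)\le\eta^{n/10}\qquad\text{if }\eta\le\eta_0. \tag{6}$$
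Let $r=\sigma/\sqrt\eta$ and $\mathcal A=\{\min_\Pi|Y-\Pi Xb|\le r\sqrt n\}$, the minimum being over permutation matrices. Then $\mathbb P_b(\mathcal A^c)\le\mathbb P(\chi^2_n>n/\eta)\le\eta^n$.

Under $\mathbb P_{b'}$ we use the cycle factorisation of Lufkin, Wu and Xu (2024). The vector $Y-\Pi Xb$ has covariance $\Sigma=(2+\sigma^2)I-q(\Pi+\Pi^\top)$, and
$$\Sigma+r^2I=(\alpha I-\gamma\Pi)(\alpha I-\gamma\Pi)^\top,\qquad\alpha\mp\gamma=(2\mp2q+\sigma^2+r^2)^{1/2}.$$
Therefore
$$\mathbb P_{b'}(|Y-\Pi Xb|\le r\sqrt n)\le e^{n/2}\,\mathbb E_{b'}e^{-|Y-\Pi Xb|^2/(2r^2)}=e^{n/2}\prod_{\text{cycles of }\Pi}\frac{r^k}{\alpha^k-\gamma^k},$$
where $k$ is the length of the cycle. We have $\alpha\ge1$, $\alpha-\gamma\ge\theta$ and $\alpha-|\gamma|\ge r$. So a fixed point contributes at most $r/\theta$, and a longer cycle at most $r^{k-1}$.

By the exponential formula, for any $z>0$ the sum of these products over $\Pi$ is at most
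$$n!\,z^{-n}\exp\Big(\frac{zr}\theta+\sum_{k\ge2}\frac{r^{k-1}z^k}k\Big).$$
Take $z=n\eta^{-1/4}$. Since $r/\theta\le\sqrt\eta$ and $rn\le\sqrt\eta$, this is at most $\eta^{n/4}e^{2n}$. Now (5) gives (6).

**Step 2: Comparing the clouds in windows.** Let $K\ge1/\eta_0$ be a large absolute constant, fixed below, and put $w=K\sigma$. Since $\sigma^2\le1/N$, we may assume $w\le1/2$. We show that
$$\mathsf A(\theta)\le e^{-cN}\qquad\text{if }\theta\ge2w. \tag{7}$$
For $n\sigma\le\eta_0/2$ this follows from (6), so assume $n\sigma>\eta_0/2$.

Let $\ell=\min\{1/w,\sqrt{\log(nw)}\}$ and $M=\lfloor\ell/w\rfloor$. For $k\le M$, put $I_k=((k-1)w,kw]$ and $\lambda_k=n\int_{I_k}\varphi$. For large $K$ we have $M\ge N/(2K^2)$ and $\lambda_k\ge\sqrt{nw/(2\pi)}\ge16$.

In this step, write $U=Xb$, $\rho=(1+\sigma^2)^{-1/2}$ and $\tilde Y=\rho Y$. Define the observable statistics
$$S_k=\sum_i\big(\psi_k(\tilde Y_i)-\psi_k(U_i)\big),\qquad\psi_k(y)=\frac{\operatorname{dist}(y,I_k^c)}{w\sqrt{\lambda_k}}.$$

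*Under $\mathbb P_{b'}$.* The pairs $(U_i,\tilde Y_i)$ are standard bivariate normal with correlation $r=\rho q$. We call $i$ *good for $k$* if $\tilde Y_i\in I_k$ and the following condition holds.

- If $r\ge0$, we require $|U_i-rkw|\le2s$, where $s^2=1-r^2\ge1-q\ge w^2$. Given such a $U_i$, the logarithmic derivative of the density of $\tilde Y_i$ on $I_k$ is at most $(w+s^2\ell+2s)/s^2\le4/w$ in absolute value.
- If $r<0$, we require $U_i\le0$. Given this event, the density of $\tilde Y_i$ on $I_k$ is proportional to $\varphi(y)\mathbb P(U_i\le0\mid\tilde Y_i=y)$. The last factor lies in $[1/2,1]$.

In both cases the conditional density varies by a factor at most $e^4$ on $I_k$. The number $n_k$ of indices good for $k$ has mean at least $\lambda_k/2$. By Chebyshev's inequality, $\mathbb P(n_k\ge\lambda_k/4)\ge1/2$.

Condition on which indices are good for which $k$, and on the pairs with other indices. If $r\ge0$, condition also on all the $U_i$. Every $\psi_k(U_i)$ is then known, and the $S_k$ are independent.

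If $n_k\ge\lambda_k/4$, then $S_k$ is a constant plus a sum of independent terms bounded by $1$, with total variance at least $c$. Its fourth moment is therefore at most $C$ times the square of its second moment. By the Paley–Zygmund inequality, the conditional mean of $e^{-|S_k|}$ is at most $1-4c_1$, where $c_1>0$ does not depend on $K$.

Negative association now gives $\mathbb E_{b'}\exp(-\sum_k|S_k|)\le(1-2c_1)^M$. Hence $\mathcal A=\{\sum_k|S_k|\le c_1M\}$ satisfies $\mathbb P_{b'}(\mathcal A)\le e^{-c_1M}$.

*Under $\mathbb P_b$.* For a choice of signs, let $\psi=\sum_k\pm\psi_k$ and $\Delta=\psi(\tilde Y_1)-\psi(U_1)$. This variable is symmetric and bounded by $1$. Expanding $\psi$ in Hermite polynomials and using $1-\rho^l\le l(1-\rho)$, we get
$$\mathbb E\Delta^2\le2(1-\rho)\,\mathbb E\psi'(U_1)^2\le\frac M{nK^2}.$$
Also $\mathbb Ee^{z\Delta}\le1+e^z\mathbb E\Delta^2$ for $z>0$. A union bound over the signs gives
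$$\mathbb P_b(\mathcal A^c)\le2^M\exp\big(-zc_1M+e^zM/K^2\big)\le e^{-M}$$
for $z=3/c_1$ and $K^2\ge e^z$. With (5), this proves (7).

**Step 3: Nearby directions.** Expand $u\mapsto\sqrt{p(y\mid u)}$ in Hermite polynomials and integrate over $y$. This gives
$$\mathsf A(\theta)=\sum_{k\ge0}a_kq^k,\qquad a_k\ge0,\quad\sum_ka_k=1 .$$
Let $\theta\le2w$ and $q_0=1-2w^2\ge1/2$. Write $q=q_0^\alpha$, where $\theta^2/(8w^2)\le\alpha\le1$. Jensen's inequality and (7) give
$$\mathsf A(\theta)\le\mathsf A(2w)^\alpha\le e^{-cN\theta^2/\sigma^2}.$$
This proves the proposition for $\theta\le\sigma$.

For $\theta>\sigma$, combine the last bound with (6), (7) and $n\ge N$ to obtain $-\log\mathsf A(\theta)\ge cN\log(e+1/\eta)$. Since $1/\eta\ge\frac12\min\{\theta/\sigma,1/(n\sigma)\}$, this is at least $c\min\{N\log(1+\theta^2/\sigma^2),H\}$. ∎

### 5.3 Upper and lower bounds on the risk

In this subsection $\beta\sim\nu$. Given the data, $\beta$ and $\hat b$ are then independent with density $f$. By (3),
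$$\mathbb E\int\frac{|\nabla f|^2}f\,d\nu=\frac{DN_*}{\sigma^2}. \tag{8}$$
We also use the standard bound $\nu\{b:\langle b,\beta\rangle\ge q\}\le(1-q^2)^{D/2}$ for $q\in[0,1]$. It implies $\nu\{b:|b-\beta|\le\theta\}\le\theta^D$.

*Proof of Theorem 5.* For smooth $u$ on $\mathbb S$ with $\int u^2d\nu=1$,
$$\int|u|^{2+4/D}d\nu\le C\Big(1+D^{-2}\int|\nabla u|^2d\nu\Big).$$
For $D\le2$ this is the Gagliardo–Nirenberg inequality. For $D\ge3$ it follows from Hölder's inequality and the sharp Sobolev inequality (Beckner, 1993)
$$\|u\|_{2D/(D-2)}^2\le\|u\|_2^2+\frac4{D(D-2)}\|\nabla u\|_2^2.$$
Take $u=\sqrt f$. By (8), Proposition 2 and $\delta\le1$, we obtain $\mathbb Ef(\beta)^{2/D}\le C\delta^{-2}$.

Put $M=(x^2/\delta)^D$. Each of $f(\beta)$ and $f(\hat b)$ exceeds $M$ with probability at most $Cx^{-4}$. Given $X$, the joint density of $\beta$, $\hat b$ and the responses at $(b,b',y)$ is
$$\sqrt{f(b)f(b')}\,\sqrt{p(y\mid Xb)\,p(y\mid Xb')}.$$
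Hence, for any fixed $b'\in\mathbb S$,
$$\mathbb P(|\hat b-\beta|>x\delta)\le Cx^{-4}+M\int_{|b-b'|>x\delta}\mathsf A(|b-b'|)\,\nu(db). \tag{9}$$
We may assume $C\le x\le2/\delta$. Insert the two terms of Proposition 3 into (9).

For the first term, split the integral into shells $y\delta<|b-b'|\le2y\delta$ with $y=x,2x,4x,\dots$ Since $cN\ge4D$, Bernoulli's inequality gives $(1+y^2D/N)^{cN}\ge(1+cy^2/4)^{4D}$. A shell therefore contributes at most
$$x^{2D}(2y)^D(cy^2/4)^{-4D}\le(Cy^{-5})^D.$$
These contributions sum to at most $Cx^{-5}$.

The second term contributes $Me^{-cH}\le x^{-4}(2/\delta)^{7D}e^{-cH}$. From $N\ge\min\{n,1/\sigma\}$ we get
$$\log(2/\delta)\le2\log N+\log\Big(e+\frac1{n\sigma}\Big)\le2\log H+\frac HN.$$
Assumption 4 makes both $N/D$ and $H/(D\log H)$ as large as we wish. So $7D\log(2/\delta)\le cH$, which completes the proof. ∎

*Proof of Theorem 6(i).* This is the van Trees argument (Gill and Levit, 1995) on the sphere. We have $R=1-\mathbb E|\bar\beta|^2$. Linear functions are eigenfunctions of the spherical Laplacian with eigenvalue $-D$, so
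$$\int\langle\bar\beta-b,\nabla f(b)\rangle\,\nu(db)=D\int\langle\bar\beta,b\rangle f(b)\,\nu(db)=D|\bar\beta|^2.$$
Take expectations and use Cauchy–Schwarz and (8). This gives $D^2(1-R)^2\le RDN_*/\sigma^2$. Conclude with $(1-R)^2\ge1-2R$. ∎

Part (ii) is proved in the Appendix.

### 5.4 Dense clouds

We prove Theorem 7(ii) and Proposition 8 when $n\sigma\to\infty$ and $\sigma\to0$. The function $j$ is positive, even, continuous and decreasing on $[0,\infty)$, with $j(a)\le Ce^{-|a|}$. In particular $N_\circ\asymp\min\{\ell_n/\sigma,\sigma^{-2}\}\asymp N$.

#### Local coordinates

Fix $\eta,h\in(0,1/2)$ and set
$$\ell=\min\Big\{(1-\eta)\ell_n,\frac1{\eta\sigma}\Big\},\qquad\mathcal G=\{x\in h\sigma\mathbb Z:|x|\le\ell+h\sigma\}.$$
For large $n$, with absolute constants,
$$|\mathcal G|\le\frac{CN}{\eta h},\qquad\Big|\sum_{x\in\mathcal G}h\,j(\sigma x)-N_\circ\Big|\le C\eta N,\qquad\mathbb E\sum_im_i^2\mathbf 1\{|U_i|>\ell\}\le C\eta N. \tag{10}$$

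The first bound is immediate. For the other two, note that the decreasing function $\sigma^{-1}e^{-\sigma u}$ has integral at most $CN$ over $[0,\ell_n]$. Its integral over $[(1-\eta)\ell_n,\ell_n]$ is thus at most $C\eta N$. The interval $[1/(\eta\sigma),\ell_n]$ is nonempty only when $N\asymp\sigma^{-2}$, and it contributes at most $\sigma^{-2}e^{-1/\eta}$. Finally $n\mathbb P(|U_1|>\ell_n)\le1/(\sigma\ell_n)=o(N)$. Now use a Riemann sum and Proposition 2.

For $x\in\mathcal G$, put
$$a=\sigma x,\quad\lambda_x=n\sigma\varphi(x),\quad V_i=\frac{U_i-x}\sigma,\quad W_i=\frac{Y_i-x}\sigma,\quad G_x=\{i:0\le V_i<h\}.$$
Then $|a|\le2/\eta$, and $\lambda_x\to\infty$ uniformly on $\mathcal G$. The pair $(V_i,W_i)$ has density $(\lambda_x/n)\mu_x$, where
$$\mu_x(v,w)=e^{-av-\sigma^2v^2/2}\varphi(w-v).$$
To prove a limit uniformly on $\mathcal G$, it suffices to treat sequences of points $x$ along which $a$ converges. We keep the letter $a$ for the limit, and write $\mu(v,w)=e^{-av}\varphi(w-v)$.

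#### The upper bound on $N_*$

**Lemma 13.** *Uniformly in $x\in\mathcal G$,*
$$\frac1{\lambda_x}\mathbb E\Big(\sum_{i\in G_x}m_i\Big)^2\le h^2e^{|a|h}j(a)+o(1).$$

Step 1 below says that a function with two vanishing marginals is almost invisible in shuffled data. Harchaoui, Liu and Pal (2020) prove such a first-order expansion for a fixed joint law, by a chaos decomposition. We derive the version we need from Lemma 11.

*Proof.* **Step 1: Invisible functions.** Let $\varrho=\partial_v\partial_w\Theta$ with $\Theta\in C_c^\infty(\mathbb R^2)$. Put $r=\varrho/\mu_x$, $\chi=\mathbf 1_{[0,1]}$ and $Z_i=(V_i,W_i)$. For $z=(v,w)$ and $z'=(v',w')$, define
$$T(z,z')=\frac n{\lambda_x}\,\frac{\chi(v')\,[\varrho(v,w)\chi(w')-\varrho(v,w')\chi(w)]}{\mu_x(z)\,\mu_x(z')}.$$
Lemma 11 gives $\mathbb E[T(Z_i,Z_k)\mid U,\mathcal Y]=0$ for $i\ne k$.

Both marginals of $\varrho$ vanish. Hence $\mathbb ET(z,Z_2)=r(z)$, $\mathbb ET(Z_1,z')=0$ and $\mathbb Er(Z_1)=0$. In $\mathbb ET(Z_1,Z_2)^2$ the factors $n/\lambda_x$ cancel, so this quantity is $O(1)$. The kernel $T(z,z')-r(z)$ is centred in each argument, and therefore
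$$\mathbb E\Big(\sum_ir(Z_i)-\frac1{n-1}\sum_{i\ne k}T(Z_i,Z_k)\Big)^2\le4\,\mathbb ET(Z_1,Z_2)^2=O(1).$$
It follows that $\mathbb E[\sum_ir(Z_i)\mid U,\mathcal Y]$ is bounded in $L^2$.

Let $F^\circ(v,w)=\mathbf 1_{[0,h)}(v)(w-v)$. The sum $\sum_{i\in G_x}m_i$ is the conditional expectation of $\sum_iF^\circ(Z_i)$. The variables $(F^\circ-r)(Z_i)$ are independent and centred, so
$$\limsup\frac1{\lambda_x}\mathbb E\Big(\sum_{i\in G_x}m_i\Big)^2\le\|F^\circ-\varrho/\mu\|^2_{L^2(\mu)}. \tag{11}$$

**Step 2: Optimising over $\Theta$.** The infimum of the right side of (11) equals the supremum of $\langle F^\circ,F\rangle_\mu^2$ over unit vectors $F\in L^2(\mu)$ such that $\iint F\,\partial_v\partial_w\Theta=0$ for every $\Theta$. Fix such an $F$. With the monic Hermite polynomials $\mathrm{He}_k$, put
$$F_k(v)=\int F(v,v+y)\,\mathrm{He}_k(y)\varphi(y)\,dy,\qquad\text{so that}\qquad\sum_{k\ge0}\frac1{k!}\int F_k^2e^{-av}dv=1.$$

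For $k\ge1$ and $\gamma\in C_c^\infty(\mathbb R)$, take $\Theta(v,w)=\gamma(v)(\mathrm{He}_{k-1}\varphi)(w-v)$. This is allowed by a smooth cutoff in $w-v$, since the resulting functions $\varrho/\mu$ converge in $L^2(\mu)$. We obtain $\int(\gamma'F_k+\gamma F_{k+1})=0$. That is, $F_{k+1}=F_k'$ in the weak sense.

Let $\tilde F_k$ be the Fourier transform of $F_ke^{-av/2}$. Then $\tilde F_{k+1}=(a/2+i\omega)\tilde F_k$ for $k\ge1$. With $t=\omega^2+a^2/4$, Plancherel's identity gives
$$1\ge\frac1{2\pi}\int\sum_{k\ge1}\frac{t^{k-1}}{k!}\,|\tilde F_1|^2d\omega=\frac1{2\pi}\int\frac{e^t-1}t\,|\tilde F_1|^2d\omega .$$
By Fourier inversion and Cauchy–Schwarz, $|F_1(v)|e^{-av/2}\le\sqrt{j(a)}$. Thus
$$|\langle F^\circ,F\rangle_\mu|=\Big|\int_0^hF_1e^{-av}dv\Big|\le he^{|a|h/2}\sqrt{j(a)}.\qquad∎$$

The ratio $|G_x|/\lambda_x$ converges in probability to $\int_0^he^{-av}dv\ge he^{-|a|h}$. The event where it deviates from this limit contributes $o(1)$ to $\mathbb E[|G_x|\bar m_{G_x}^2]$, by the first bound of Lemma 12. Lemmas 12 and 13 therefore give
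$$\mathbb E\sum_{i\in G_x}m_i^2=\mathbb E\big[|G_x|\bar m_{G_x}^2\big]+\mathbb E\sum_{i\in G_x}(m_i-\bar m_{G_x})^2\le he^{2|a|h}j(a)+Ch^2+o(1).$$
Summing over $x$ and using (10), we find
$$N_*\le e^{4h/\eta}(N_\circ+C\eta N)+C\eta N+ChN/\eta+o(N).$$
Let $h\to0$ and then $\eta\to0$. This proves $\limsup N_*/N_\circ\le1$.

#### Choice of the kernels

For real $\psi\in C_c^\infty(\mathbb R)$, put $\bar\psi=\psi*\varphi$ and $\mathcal E_a(\psi)=\iint(\psi(w)-\bar\psi(v))^2\mu(v,w)\,dv\,dw$. Let $z=a/2+i\omega$ and $\Psi(\omega)=e^{z^2/2}\int\psi(w)e^{-zw}dw$. Plancherel's identity and Fourier inversion give
$$\mathcal E_a(\psi)=\frac1{2\pi}\int(e^t-1)|\Psi|^2d\omega,\qquad\bar\psi'(0)=\frac1{2\pi}\int z\Psi\,d\omega .$$
Both integrals equal $j(a)$ for $\Psi=(a/2-i\omega)/(e^t-1)$.

This choice can be approximated in the norm $\mathcal E_a^{1/2}$ by real test functions. Indeed it has Hermitian symmetry, and in terms of the Fourier transform of $\psi e^{-aw/2}$ the norm is an $L^2$ norm with the bounded weight $e^{a^2/2}(1-e^{-t})$. The functional $\bar\psi'(0)$ is continuous in this norm, by Cauchy–Schwarz. So for each $a$ some $\psi$ satisfies
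$$|\bar\psi'(0)-j(a)|+|\mathcal E_a(\psi)-j(a)|<\eta^2 .$$

This condition is open in $a$. Finitely many kernels therefore cover $|a|\le2/\eta$, and we let $\psi_x$ be one that works for $a=\sigma x$. Now choose $h$ so small that, for all $x\in\mathcal G$, both
$$\int_0^h\bar\psi_x'(v)e^{-av}dv\qquad\text{and}\qquad\mathcal E_a(\psi_x)\int_0^he^{-av}dv \tag{12}$$
are within $2\eta^2h$ of $h\,j(a)$. Constants $C',c'$ below may depend on these choices and on the clipping levels.

#### The weights and their means

Work under $\mathbb P^q$ and define
$$A_x=\frac1{\sqrt{\lambda_x}}\sum_{i\in G_x}\xi_i,\qquad B_x=\frac1{\sqrt{\lambda_x}}\sum_{k=1}^n\big(\psi_x(W_k)-\bar\psi_x(V_k)\big),\qquad\kappa_x=\frac{|G_x|}{\lambda_x}.$$
Set $g_i=\lambda_x^{-1/2}[B_x]_T$ for $i\in G_x$, and $g_i=0$ if $i$ lies in no $G_x$. Then
$$\langle\xi,g\rangle=\sum_xA_x[B_x]_T,\qquad|g|^2=\sum_x\kappa_x[B_x]_T^2 .$$

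The summands of $B_x$ are exactly centred, because $Y_k\sim\mathcal N(0,1+\sigma^2)$ for every $q$. Moreover
$$W_k=qV_k+\frac{\sigma_q}\sigma\xi_k-\frac{(1-q)a}{\sigma^2},$$
where the two coefficients tend to $1$ and the last term tends to $0$. By dominated convergence, $\mathbb EA_xB_x\to\int_0^h\bar\psi_x'e^{-av}dv$ and $\mathbb EB_x^2\to\mathcal E_a(\psi_x)$.

Since $\lambda_x\to\infty$, the fourth moments of $A_x,B_x,\kappa_x$ are bounded and $\operatorname{Var}\kappa_x\to0$. Thus $\mathbb EA_xB_x$ and $\mathbb E\kappa_xB_x^2$ approach the two quantities in (12), uniformly in $x$. Clipping $B_x$ changes each by $O(1/T)$. For a large fixed $T$ and large $n$, (10) gives
$$\big|\mathbb E\langle\xi,g\rangle-N_\circ\big|+\big|\mathbb E|g|^2-N_\circ\big|\le C\eta N. \tag{13}$$

For $q=1$ we have $\mathbb E\langle\xi,g\rangle=\mathbb E\langle m,g\rangle$. Hence
$$N_*\ge2\,\mathbb E\langle m,g\rangle-\mathbb E|g|^2\ge N_\circ-C\eta N.$$
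This completes the proof of Theorem 7(ii).

#### Concentration

Let $F=\sum_x\Phi(A_x,B_x,\kappa_x)$ for a fixed Lipschitz function $\Phi$. For one pair $(U_i,\xi_i)$, with local coordinates $V_i,W_i$ at $x$, put
$$t_x=(1+|\xi_i|)\mathbf 1_{[0,h)}(V_i)+|\psi_x(W_i)|+|\bar\psi_x(V_i)|,\qquad\Omega_i=C'\sum_x\lambda_x^{-1/2}t_x .$$
Replacing this pair changes $F$ by at most the sum of the old and new values of $\Omega_i$. So the $i$th increment of the Doob martingale of $F$ is bounded by $\Omega_i+\mathbb E\Omega_i$.

The kernels come from a finite family, and the grid has spacing $h$ in local units. Hence $\sum_xt_x\le C'(1+|\xi_i|)$. Consequently $\Omega_i\le C'(1+|\xi_i|)$ and, by Cauchy–Schwarz, $\Omega_i^2\le C'(1+|\xi_i|)\sum_xt_x/\lambda_x$. It follows that
$$n\,\mathbb E[\Omega_i^2e^{\Omega_i}]\le C'\sum_x\frac n{\lambda_x}\mathbb E\big[t_xe^{C'|\xi_i|}\big]\le C'|\mathcal G|\le C'N .$$
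Apply $e^y\le1+y+y^2e^{|y|}$ to each increment. This gives $\mathbb Ee^{u(F-\mathbb EF)}\le e^{C'u^2N}$ for $|u|\le1$, and hence
$$\mathbb P^q(|F-\mathbb EF|>\eta N)\le2e^{-c'N}.$$

The sum $\langle\xi,g\rangle$ differs from $\sum_x[A_x]_{T'}[B_x]_T$ by at most $T\sum_x(|A_x|-T')_+$. Both of these sums have the form $F$, and the second has mean at most $\eta N$ for large $T'$. The same argument, with $\kappa_x$ in place of $A_x$, applies to $|g|^2$. Together with (13) and $N_*\sim N_\circ$, this proves Proposition 8 in the dense case, on taking $\eta$ small. ∎

### 5.5 Sparse clouds

We now prove Proposition 8 and Theorem 7(i) when $n\sigma\le\Lambda$. Constants may depend on $\Lambda$, and $N\asymp n$. The weights will approximate $m_i$ locally. Fan, Wee and Yang (2026) study local approximation of the matching posterior at this scale after a global sorting step. We cut the cloud at its large gaps instead.

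**Step 1: Clusters.** First let $q=1$. Fix a large $L$ and put $T=\exp(L^{3/2})$. Link $i$ and $k$ when $|U_i-U_k|\le2L\sigma$, and call the connected components *clusters*. The *zone* of a cluster $G$ is the set of points within $L\sigma$ of some $U_k$ with $k\in G$. Different zones are disjoint.

For $i\in G$, let $m_i^+=\mathbb E[\xi_i\mid U,\{Y_k:k\in G\}]$. Explicitly,
$$m_i^+=\frac{\sum_\pi\frac{Y_{\pi(i)}-U_i}\sigma\prod_{k\in G}\varphi\big(\frac{Y_{\pi(k)}-U_k}\sigma\big)}{\sum_\pi\prod_{k\in G}\varphi\big(\frac{Y_{\pi(k)}-U_k}\sigma\big)},$$
with sums over permutations of $G$. The responses of different clusters are independent given $U$, so $m_i=\mathbb E[m_i^+\mid U,\mathcal Y]$.

Suppose that $|G|\le T^2$ and that the zone of $G$ contains exactly $|G|$ responses. Then we define $g_i$ by evaluating this formula at those responses and clipping at $L$. Otherwise we put $g_i=0$.

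**Step 2: Accuracy.** We have $g_i=[m_i^+]_L$ whenever the following three conditions hold.

1. On each side of $U_i$, within distance $T\sigma$, some interval of length $3L\sigma$ contains no $U_k$.
2. At most $T^2$ of the $U_k$ lie within $T\sigma$ of $U_i$.
3. We have $|\xi_k|\le L$ whenever $U_k$ or $Y_k$ lies within $2T\sigma$ of $U_i$.

For large $n$, a given interval of length $3L\sigma$ is empty with probability at least $e^{-3L\Lambda}$. Use negative association for condition 1, Markov's inequality for 2 and a union bound for 3. The probability that some condition fails is at most
$$p_L=2(1-e^{-3L\Lambda})^{\lfloor T/(3L)\rfloor}+C/T+CTe^{-L^2/2}.$$
Since $L^2p_L\to0$ and $\mathbb E(m_i^+)^4\le3$, we obtain $\mathbb E(g_i-m_i^+)^2\le\varepsilon_L$, where $\varepsilon_L\to0$ as $L\to\infty$. As $g_i$ is a function of $(U,\mathcal Y)$, orthogonality gives
$$\mathbb E(g_i-m_i)^2+\mathbb E(m_i-m_i^+)^2\le\varepsilon_L. \tag{14}$$
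So $\mathbb E|g|^2$ and $\mathbb E\langle\xi,g\rangle=\mathbb E\langle m,g\rangle$ are both within $C\sqrt{\varepsilon_L}\,n$ of $N_*$.

If $n\sigma\to0$, the cluster of $i$ is $\{i\}$ with probability tending to one, and then $m_i^+=\xi_i$. With (14), this proves Theorem 7(i).

**Step 3: Concentration.** Replacing one pair $(U_k,\xi_k)$ affects a bounded number of clusters, so it changes at most $CT^2$ coordinates of $g$. McDiarmid's inequality therefore applies to $|g|^2$ and to $\sum_i[\xi_i]_{T'}g_i$. The remainder in $\langle\xi,g\rangle$ is at most $L\sum_i(|\xi_i|-T')_+$, which Chernoff's bound controls for large $T'$. This proves Proposition 8 for $q=1$.

If $1-q=o(\sigma^2)$, the density of $(U_1,Y_1)$ under $\mathbb P^q$ relative to $\mathbb P^1$ has second moment $1+o(1)$. By Cauchy–Schwarz, an event in $(U,Y)$ of $\mathbb P^1$-probability at most $e^{-cn}$ has $\mathbb P^q$-probability at most $e^{-cn/2+o(n)}$. This gives the claim under $\mathbb P^q$ with $(Y-U)/\sigma$ in place of $\xi$.

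The difference between these two vectors has norm $o(1)(|\xi|+|U|)$. This is $o(\sqrt n)$ with probability at least $1-e^{-n}$. Since $|g|\le L\sqrt n$, the proof is complete. ∎

### 5.6 The one-step estimator

*Proof of Theorem 10.* Fix $\beta$; none of the bounds below depends on it. We use (4) throughout, and $C$ does not depend on $s$.

**Step 1: Truncating the loss.** Define
$$\mathcal L=\frac{N_*}{\sigma^2}\min\Big\{|\tilde\beta-\beta|,\frac{2\delta}s\Big\}^2\le\frac{CD}{s^2}.$$
If $|\hat b-\beta|\le\delta/s$, the ball in Definition 9 contains $\beta$, and so $|\hat\beta_s-\beta|^2\le\sigma^2\mathcal L/N_*$. Otherwise $|\hat\beta_s-\beta|\le2|\hat b-\beta|$. Theorem 5 gives
$$\frac{N_*}{\sigma^2}\mathbb E|\hat\beta_s-\beta|^2\le\mathbb E\mathcal L+CDs^2. \tag{15}$$

**Step 2: Passing to an independent pilot.** Let $P$ be the law of $(X,\xi,\hat b+\tau Z)$ and $Q$ the law of $(X,\xi,\beta+\tau Z)$. The loss $\mathcal L$ is a function of this triple. By convexity of relative entropy and Theorem 5,
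$$\mathrm{KL}(P\|Q)\le\frac{\mathbb E|\hat b-\beta|^2}{2\tau^2}\le CDs^2 .$$
The Donsker–Varadhan inequality yields
$$s\,\mathbb E_P\mathcal L\le CDs^2+\log\mathbb E_Qe^{s\mathcal L}. \tag{16}$$

**Step 3: The error under $Q$.** Condition on $Z$, which under $Q$ determines $b$. Write $\beta=qb+v$ with $v\perp b$. Then $|v|\le|b-\beta|\le2\tau|Z|$. On the event $|Z|^2\le\sqrt{Nd}$ we have, uniformly,
$$1-q=\tfrac12|b-\beta|^2\le2s^{-2}\sigma^2\sqrt{d/N}=o(\sigma^2).$$

Put $\xi'=(Xv+\sigma\xi)/\sigma_q$. Then $(Xb,\xi',Y)$ follows the model $\mathbb P^q$. The vectors $X_i^\perp-\xi_i'v/\sigma_q$ are independent centred Gaussians, independent of $(Xb,\xi')$. Their covariance is at most the projection on $b^\perp$. Hence
$$\tilde\beta-\beta=(1-q)b+\Big(\frac{\sigma\langle\xi',g\rangle}{\sigma_qN_*}-1\Big)v+\Gamma, \tag{17}$$
where, given $(Z,Xb,\xi')$, the variable $|\Gamma|^2$ is stochastically dominated by $\sigma^2N_*^{-2}|g|^2\chi^2_D$.

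Let $\mathcal B$ be the event that $|Z|^2>\sqrt{Nd}$ or that the deviation in Proposition 8 occurs. For large $n$,
$$Q(\mathcal B)\le2^{d/2}e^{-\sqrt{Nd}/4}+e^{-c_\varepsilon N}.$$
Since $N/d\to\infty$ and $s\mathcal L\le CD/s$, this event contributes $o(1)$ to $\mathbb E_Qe^{s\mathcal L}$.

Outside $\mathcal B$, the first two terms of (17) have norm at most $Cs^2\tau|Z|$, and $|g|^2\le(1+Cs^2)N_*$. Use $(x+y)^2\le(1+s)x^2+(1+1/s)y^2$. Then $\mathcal L$ is conditionally dominated by $(1+Cs)\chi_D^2+Cs|Z|^2$. For small $s$, it follows that
$$\mathbb E_Qe^{s\mathcal L}\le\big(1-2s(1+Cs)\big)^{-D/2}\big(1-2Cs^2\big)^{-d/2}+o(1)\le e^{D(s+Cs^2)}+o(1).$$
With (15) and (16), this proves the first assertion.

Every sequence has a subsequence along which $n\sigma$ is bounded or tends to infinity. Randomisation does not reduce a convex risk. Letting $s\to0$ therefore gives $\limsup RN_*/(D\sigma^2)\le1$. Theorem 6(i) gives the matching lower bound, because $D\sigma^2=o(N_*)$. ∎

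## Appendix: Remaining proof

*Proof of Theorem 6(ii).* We use the second moment computation of Bai and Hsing (2005), with a truncation of the kind used for all-or-nothing transitions (Reeves, Xu and Zadik, 2019).

Under $\mathbb P_0$, let the $Y_i$ be independent $\mathcal N(0,1+\sigma^2)$ variables, independent of $X$. Let $L_b$ be the likelihood ratio of the observations under $\mathbb P_b$ relative to $\mathbb P_0$, and put $\rho=(1+\sigma^2)^{-1/2}$.

**Step 1: Second moments.** Let $q=\langle b,b'\rangle\ge0$ and $x=\rho^2q$. Mehler's formula and the exponential formula give
$$\mathbb E_0L_bL_{b'}=\frac1{n!}\sum_\pi\prod_{\text{cycles}}\frac1{1-x^k}=[z^n]\prod_{l\ge0}\frac1{1-zx^l}\le\prod_{l\ge1}\frac1{1-x^l}\le e^{2x/(1-x)}. \tag{18}$$
Here $k$ is the length of a cycle and $[z^n]$ extracts a coefficient.

**Step 2: Relative entropy.** Put $I(\sigma)=\mathbb E_\beta\log L_\beta$. By Jensen's inequality and (18), $I(\sigma)\le2/\sigma^2$. Write $\rho=e^{-t}$. For fixed $\rho Y$, the likelihood ratio solves the Ornstein–Uhlenbeck equation in $(t,U)$. De Bruijn's identity then gives
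$$\frac{dI}{dt}=-\mathbb E_\beta|\nabla_U\log L_\beta|^2=-\frac{N_*}{\sigma^2}.$$
Write $N(u)$ for the value of $N$ at noise level $u$. For $\sigma\le1$, Proposition 2 yields
$$I(\sigma)\le2+C\int_\sigma^1N(u)\frac{du}u\le2+CH .$$
For the last inequality when $n\sigma\ge1$, integrate the second and third terms of $N$ separately. When $n\sigma<1$, the range $u<1/n$ adds $n\log(1/(n\sigma))$.

Thus $I\le2+CH$ for all $\sigma$. Let $M=d^{d/4}$. Since $\mathbb E_\beta(\log L_\beta)_-\le1$,
$$\mathbb P_\beta(L_\beta>M)\le\frac{C(H+1)}{d\log d}.$$

**Step 3: The overlap.** Let $\beta\sim\nu$ and $\bar L=\int L_b\,\nu(db)$. Fix $\varepsilon\in(0,1)$. We have $\mathbb P(\bar L<\varepsilon)\le\varepsilon$ and $1-R=\mathbb E\langle\beta,\hat b\rangle$. The joint law of $\beta$, $\hat b$ and the data has density $L_bL_{b'}/\bar L$ relative to $\nu\otimes\nu\otimes\mathbb P_0$. By (18),
$$1-R\le2\varepsilon+\frac{C(H+1)}{d\log d}+\frac1\varepsilon\iint_{q>\varepsilon}\min\{M,e^{2/(1-q)}\}\,\nu(db)\,\nu(db').$$
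Split the integral at $q=1-d^{-1/2}$ and $q=1-1/d$. By the bound on spherical caps, it is at most
$$e^{2\sqrt d}(1-\varepsilon^2)^{D/2}+e^{2d}(2/\sqrt d)^{D/2}+d^{d/4}(2/d)^{D/2},$$
which tends to zero. Let $\varepsilon\to0$. ∎
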